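\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\dsg{\operatorname{\mathsf{D}_{sg}}}
\def\ann{\operatorname{\mathsf{Ann}}}
\def\ker{\operatorname{\mathsf{Ker}}}
\def\height{\operatorname{ht}}
\def\LL{\operatorname{\ell\ell}}
\def\e{\operatorname{e}}
\def\N{\mathfrak{N}}
\def\fa{\mathfrak{a}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\begin{document}
\title[Bounds for singularity categories]{A short proof of the Dao--Takahashi bounds for singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dao and Takahashi bounded the dimension of the singularity category of a Cohen--Macaulay isolated singularity in terms of Noether differents.
This note gives a short, self-contained proof of their theorem.
One prime avoidance lemma shows that the sum of the differents is primary to the maximal ideal, and also replaces the depth sensitivity of Koszul homology.
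\end{abstract}
\maketitle

\section{Results}

The dimension of a triangulated category \cite{BV,R} is the least number of cones that suffice to reach every object from a suitable generator.
For a noetherian ring $R$, Buchweitz \cite{B} introduced the quotient $\dsg(R)$ of the bounded derived category of finitely generated modules by the perfect complexes, now called the singularity category.

Ballard, Favero and Katzarkov \cite{BFK} bounded its dimension for isolated hypersurface singularities, and Dao and Takahashi \cite{DT} did so for Cohen--Macaulay isolated singularities.
Liu \cite{L} and Dey and Mifune \cite{DM} extended the first of the two bounds below to larger classes of rings, using the annihilator of $\dsg(R)$ in place of Noether differents.

Our aim is a simpler proof of the whole of \cite[Theorem 1.1]{DT}.

\begin{thm}[Dao--Takahashi]\label{main}
Let $(R,\m,k)$ be a $d$-dimensional complete Cohen--Macaulay local ring containing a field.
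Assume that $k$ is perfect and that $R_\p$ is regular for all primes $\p\ne\m$.
Then $\N^R$ is $\m$-primary, except that $\N^R=R$ when $R$ is regular.
For every $\m$-primary ideal $I\subseteq\N^R$ the following hold.
\begin{enumerate}[\rm(1)]
\item
$\dsg(R)=\langle k\rangle_{(\nu(I)-d+1)\LL(R/I)}$, so that
$$
\dim\dsg(R)\le(\nu(I)-d+1)\LL(R/I)-1.
$$
\item
If $k$ is infinite, then $\dsg(R)=\langle k\rangle_{\e(I)}$, so that $\dim\dsg(R)\le\e(I)-1$.
\end{enumerate}
\end{thm}

The notation is as follows.
A Noether normalization of $R$ is a subring $A=k[[t_1,\dots,t_d]]$ given by a coefficient field and a system of parameters.
If $\mu:R^e=R\otimes_AR\to R$ is the multiplication map, the Noether different over $A$ is $\N^R_A=\mu(\ann_{R^e}\ker\mu)$, and $\N^R=\sum_A\N^R_A$.
We write $\nu(I)$ for the minimal number of generators of $I$, $\e(I)$ for its multiplicity, and $\LL(R/I)$ for the least $l$ with $\m^l\subseteq I$.
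Put $\langle k\rangle_0=0$.
The subcategory $\langle k\rangle_{r+1}$ consists of the direct summands of objects $Y$ that fit into an exact triangle $X\to Y\to Z\rightsquigarrow$ with $X\in\langle k\rangle_r$ and $Z$ a finite direct sum of shifts of $k$.
An equality $\dsg(R)=\langle k\rangle_r$ with $r\ge1$ gives $\dim\dsg(R)\le r-1$ by definition.

The proof in \cite{DT} has three main inputs: a result from Yoshino's book \cite[Lemma (6.12)]{Y} for the first assertion, Wang's theorem \cite[Corollary 5.13]{W} on annihilators of Ext modules, and the depth sensitivity of Koszul homology.
We quote none of them.
The first and third are replaced by a single lemma, which chooses a system of parameters whose images in a given vector space are as independent as possible.
Applied to differentials, it gives a normalization whose different is not contained in a given regular prime.
Applied to $I/\m I$, it gives parameters that belong to a minimal generating set of $I$.
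After dividing by these, the Koszul complex on the other generators has only $\nu(I)-d+1$ terms, so no vanishing theorem is needed, and one explicit filtration proves (1).
Wang's theorem is replaced by a formula that works on all complexes at once.
Assertion (2) no longer depends on (1) and uses no Koszul homology.

The plan of splitting an object off a Koszul complex is that of \cite{DT}.
We keep it in (1), and simplify what is needed to carry it out.
Several other ingredients are known.
The formula in Lemma \ref{split} is, for modules, \cite[Remark 3.1]{IT}, and goes back to Auslander and Goldman \cite{AG}.
Iterated cones inside $\dsg(R)$ are used in \cite{DM,L}, and division by regular elements of the annihilator appears in \cite[Remark 2.12]{IT} and \cite[Section 3]{ET}.
The determinant in Proposition \ref{prim} comes from the classical proof that the K\"ahler different lies in the Noether different.
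Adding high powers, as in Lemma \ref{avoid}, is a device familiar from proofs of Noether normalization, and the case $V=I/\m I$ of that lemma is well known.

\section{Proofs}

Throughout, $R$ is as in Theorem \ref{main}.
We use the basic facts that $R$ is finite and free over each Noether normalization, and that every system of parameters is a regular sequence on every nonzero $d$-th syzygy module \cite[Chapters 1 and 2]{BH}.
We also use two classical results.
\begin{enumerate}
\item[(J)]
{\em The Jacobian criterion} \cite{N}.
Let $S=k[[z_1,\dots,z_n]]$ with $k$ perfect, let $\fa$ be an ideal of $S$, and let $P\supseteq\fa$ be a prime with residue field $\kappa$.
If $S_P/\fa S_P$ is regular, then the gradients of the elements of $\fa$ span a subspace of $\kappa^n$ of dimension $\height\fa S_P$.
\item[(R)]
{\em Reductions} \cite[Sections 4.6 and 4.7]{BH}.
In a Cohen--Macaulay local ring $(R,\m)$ with infinite residue field, each $\m$-primary ideal $I$ contains a parameter ideal $Q$ with $\ell(R/Q)=\e(I)$.
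\end{enumerate}

We begin with the choice of parameters.

\begin{lem}\label{avoid}
Let $I$ be an $\m$-primary ideal and $V$ a finite-dimensional vector space over some field.
Let $\delta:I\to V$ be an additive map whose image spans $V$, such that $\delta(u^j)$ is a scalar multiple of $\delta(u)$ for all $u\in I$ and $j\ge1$.
Then $I$ contains a system of parameters $t_1,\dots,t_d$ such that $\delta(t_1),\dots,\delta(t_d)$ span a subspace of dimension $\min\{d,\dim V\}$.
\end{lem}

\begin{proof}
Suppose that $t_1,\dots,t_i$ have been chosen, where $0\le i<d$, and let $W$ be the span of their images.
We need an element $t_{i+1}\in I$ outside the minimal primes of $(t_1,\dots,t_i)$, with $\delta(t_{i+1})\notin W$ unless $W=V$.
None of these primes is $\m$, so some $u\in I$ avoids them all.
If $W=V$ or $\delta(u)\notin W$, take $t_{i+1}=u$.

Otherwise choose $v\in I$ with $\delta(v)\notin W$.
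Then $\delta(v+u^j)\notin W$ for all $j\ge1$.
For $j<j'$ the difference $u^j-u^{j'}$ is a unit times $u^j$, so each of our finitely many primes contains $v+u^j$ for at most one $j$.
Take $t_{i+1}=v+u^j$ with $j$ large.
\end{proof}

\begin{prop}\label{prim}
If $\p$ is a prime such that $R_\p$ is regular, then $\N^R\not\subseteq\p$.
\end{prop}

\begin{proof}
Write $R=S/\fa$ with $S=k[[z_1,\dots,z_n]]$, and let $\kappa$ be the residue field of $R_\p$.
Let $V$ be the quotient of $\kappa^n$ by the span of the gradients of the elements of $\fa$.
Since $\height\fa=n-d$, we have $\dim V\le d$ by (J).
The gradient induces a derivation $\delta:R\to V$, and the $\delta(z_j)$ span $V$.
Lemma \ref{avoid} with $I=\m$ gives a system of parameters $t_1,\dots,t_d$ whose images span $V$.
Put $A=k[[t_1,\dots,t_d]]$.
Among the elements of $\fa$ and lifts of the $t_i$ we can now find $g_1,\dots,g_n\in S$ whose gradients form a basis of $\kappa^n$.
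The image of each $g_i$ in $R$ lies in $A$.

Take a second set of variables $z'$, and write
$$
g_i(z)-g_i(z')=\sum_{j=1}^ng_{ij}(z,z')(z_j-z_j')\quad\text{in }k[[z,z']],
$$
so that $g_{ij}(z,z)=\partial g_i/\partial z_j$.
The ring $R^e$ is finite over $A$, hence complete and local with maximal ideal generated by the $z_j\otimes1$ and $1\otimes z_j$.
We may therefore substitute these elements for $z_j$ and $z_j'$.
The left side becomes $g_i\otimes1-1\otimes g_i=0$, and the $z_j-z_j'$ become generators of $\ker\mu$.
By Cramer's rule, the image $\Delta\in R^e$ of $\det(g_{ij})$ annihilates $\ker\mu$.
Thus $\mu(\Delta)=\det(\partial g_i/\partial z_j)$ belongs to $\N^R_A$, and it is not in $\p$ by the choice of the $g_i$.
\end{proof}

The next lemma is the only property of $\N^R$ needed for the bounds.

\begin{lem}\label{split}
Let $x\in\N^R$, and let $X$ be a bounded complex of finitely generated $R$-modules.
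Then $x:X\to X$ is zero in $\dsg(R)$.
Hence $X$ is a direct summand, in $\dsg(R)$, of the cone of this map.
\end{lem}

\begin{proof}
By additivity we may assume $x=\sum_ia_ib_i$, where $\sum_ia_i\otimes b_i\in R\otimes_AR$ annihilates $\ker\mu$ for some Noether normalization $A$.
Then $\sum_ira_i\otimes b_i=\sum_ia_i\otimes b_ir$ for all $r\in R$.
So the chain map
$$
X\to R\otimes_AX,\qquad m\mapsto\sum_ia_i\otimes b_im,
$$
is $R$-linear, with $R$ acting on the left factor.
Its composite with the multiplication map $R\otimes_AX\to X$ is $x$.
As $A$ is regular, $X$ is perfect over $A$.
As $R$ is free over $A$, the complex $R\otimes_AX$ is perfect over $R$, and so is zero in $\dsg(R)$.
Finally, the cone of the zero endomorphism of $X$ is $X\oplus X[1]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By Proposition \ref{prim}, no prime other than $\m$ contains $\N^R$.
If $\N^R=R$, then $\dsg(R)=0$ by Lemma \ref{split}, so $R$ is regular.
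Conversely, if $R$ is regular, taking $A=R$ shows that $\N^R=R$.
This proves the first assertion.

Given a nonzero object of $\dsg(R)$, resolve it by finitely generated free modules.
Discarding finitely many initial terms changes it only by a perfect complex, so it is isomorphic to a shift of a $d$-th syzygy module $M$.
It suffices to show that $M$ lies in the stated subcategories.

Let $t_1,\dots,t_d$ be any system of parameters in $I$, and put $Q=(t_1,\dots,t_d)$.
The sequence is $M$-regular, so the cone of $t_i$ on $M/(t_1,\dots,t_{i-1})M$ is quasi-isomorphic to $M/(t_1,\dots,t_i)M$.
Applying Lemma \ref{split} $d$ times, we find that
\begin{equation}\tag{$*$}
M\text{ is a direct summand of }M/QM\text{ in }\dsg(R).
\end{equation}
The two bounds come from two choices of $Q$.

(2) By (R), choose $Q$ so that $R/Q$ has length $e=\e(I)$.
Then $\m^e$ annihilates $M/QM$, and the $\m$-adic filtration shows that $M/QM\in\langle k\rangle_e$.
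Hence $M\in\langle k\rangle_e$ by $(*)$.

(1) Put $c=\nu(I)-d\ge0$ and $l=\LL(R/I)$.
The projection $\delta:I\to I/\m I$ satisfies $\delta(u^j)=0$ for $j\ge2$.
By Lemma \ref{avoid} we may thus choose the $t_i$ linearly independent modulo $\m I$, and then $I=Q+(y_1,\dots,y_c)$ for some $y_1,\dots,y_c$.
Starting from $M/QM$ and taking the cones of $y_1,\dots,y_c$ in turn, we obtain the Koszul complex
$$
K=(0\to K_c\to\cdots\to K_0\to0)
$$
of these elements on $M/QM$.
By $(*)$ and Lemma \ref{split}, $M$ is a direct summand of $K$ in $\dsg(R)$.
The ideal $Q$ annihilates $K$, and each $y_j$ is null-homotopic on $K$ \cite[Proposition 1.6.5]{BH}.
Hence the cycles $Z_i$ and boundaries $B_i$ in $K_i$ satisfy $\m^lZ_i\subseteq IZ_i\subseteq B_i$.
For $0\le i\le c$ and $0\le j\le l$, consider the subcomplex
$$
F_{i,j}=(\cdots\to K_{i+2}\to K_{i+1}\to B_i+\m^jZ_i\to0).
$$
In lexicographic order these descend from $F_{0,0}=K$ to $F_{c,l}=0$.
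For $i<c$ the quotient $F_{i,l}/F_{i+1,0}$ is the acyclic complex $K_{i+1}/Z_{i+1}\xrightarrow{\cong}B_i$.
The remaining $(c+1)l$ quotients $F_{i,j}/F_{i,j+1}$ are finite-dimensional $k$-vector spaces, each placed in a single degree.
Therefore $K$, and with it $M$, belongs to $\langle k\rangle_{(c+1)l}$.
\end{proof}

\end{document}
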